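# HEAVY TRAFFIC LIMITS FOR A PROCESSOR SHARING QUEUE WITH SOFT DEADLINES AND FINITE OR INFINITE VARIANCE

Claude

*Autonomous unpublished manuscript*

A functional heavy traffic limit is proved for the measure valued process that records residual service times and lead times in a GI/GI/1 processor sharing queue. The result covers every service time distribution in the domain of attraction of a stable law with index in $(1,2]$. When the variance is finite, the limit of Gromoll and Kruk is obtained with two moments in place of more than four. When the index is less than two, the workload converges to a reflected Lévy process with jumps, and the queue length converges to a continuous process that is the unique solution of a pathwise equation driven by the workload. In all cases the state descriptor collapses to a function of the queue length. The condition imposed on long interarrival times is shown to be necessary.

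**1. Introduction.** Processor sharing protects short jobs from long ones, so it is most attractive when service times are highly variable. Its heavy traffic theory is least complete in that situation. For renewal arrivals, Gromoll [5] obtained a diffusion limit for the residual service times, building on the fluid analysis in [7]. Gromoll and Kruk [6] added soft deadlines, which may be correlated with service times, and found the joint limit of residual service times and lead times. Both theorems require service times to have more than four moments.

Heavier tails have been studied for Poisson arrivals, where a time change turns a busy period into a branching process [4]. Lambert, Simatos and Zwart [12] proved convergence of the M/G/1 queue length under a second moment assumption. For the M/G/1 queue with the Pareto tail $(1+x)^{-\kappa}$, $1<\kappa<2$, Lambert and Simatos [11] proved convergence of long busy periods. They deduced that the queue length processes have at most one accumulation point, and left its existence open. Xu [17] gave a stochastic equation for the limit stopped when the queue empties. The infinite variance problem is also raised by Zwart [18]. The recent work [13] treats a different regime, that of an overloaded queue with reneging.

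This paper gives one theorem for renewal arrivals, soft deadlines, and finite or infinite variance. Queue lengths and lead times are scaled by $r$, work by a second parameter $n$, and time by $rn$. The scaled workload converges to a reflected Lévy process $W^*$. The scaled state descriptor converges to $\vartheta_e^{Z^*(\cdot)}$, where $z\mapsto\vartheta_e^z$ is the lifting map of [6]. For a fixed service time distribution, the continuous process $Z^*$ is determined by

$$W^*(t)=cZ^*(t)+\sum_{0<\tau\le t}\Big(\Delta W^*(\tau)-\int_\tau^t\frac{du}{Z^*(u)}\Big)^+. \tag{1.1}$$

The first term is the work held by small jobs, and the sum is the work held by large ones. With finite variance the sum is empty, and Theorem 2.2 of [6] follows under second moment assumptions. With stable index $\kappa<2$ one has $c=0$. In particular, the existence question of [11] has a positive answer.

The proofs in [5, 6] follow Bramson [2] and Williams [16] and use the workload to control the queue length. For $\kappa<2$ these two quantities have different orders of magnitude, so another argument is needed. Time is measured here by the cumulative service per job, as in [4, 7]. On that clock, the convolution of the queue length with a convex kernel has small increments at every scale. A deconvolution inequality then gives tightness. This inequality is a quantitative relative of the theorem of Shea and Wainger [14] on resolvents of convex kernels, and is proved by a Littlewood–Paley decomposition. Uniqueness for (1.1) follows from an $\ell^1$ contraction, suggested by the principle of Crandall and Tartar [3] that monotone mass preserving maps are nonexpansive.

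Stable index $1$ and interarrival times of infinite variance are not treated. Outside the finite variance case, the queue is assumed to start empty.

Section 2 states the results and Section 3 specializes them. Section 4 proves tightness, Section 5 studies (1.1), and Section 6 proves state space collapse and the main theorems.

1.1. *Notation.* Let $\mathbb H_+=[0,\infty)\times\mathbb R$ and $\chi(x,y)=x$. Let $\mathbf M$ be the space of finite Borel measures on $\mathbb H_+$, with the Prohorov metric $\mathbf d$, and write $\langle f,\zeta\rangle=\int f\,d\zeta$. Path spaces carry the $J_1$-topology, and $\Rightarrow$ denotes convergence in distribution. Write $\Delta w(t)=w(t)-w(t-)$, with $w(0-)=w(0)$. The Lebesgue measure of $J$ is $|J|$. A term is $o_P(r)$ if its ratio to $r$ tends to zero in probability.

**2. The model and the limit theorem.**

2.1. *Sequence of models.* The model is that of [6], indexed by a sequence $r\to\infty$. Job $i$ arrives at time $U_i^r=u_1^r+\dots+u_i^r$, and $E^r(t)$ counts the arrivals in $(0,t]$. Here $u_1^r>0$, while $u_2^r,u_3^r,\dots$ are i.i.d. and nonnegative, with mean $1/\alpha^r$ and standard deviation $a^r$. The pairs $(v_i^r,l_i^r)$ of service times and initial lead times are i.i.d., with $v_i^r>0$. Write $v^r=v_1^r$ and $\rho^r=\alpha^r\mathbf Ev^r$. At time zero there are $Z^r(0)$ initial jobs, with data $(\tilde v_j^r,\tilde l_j^r)$ and $\tilde v_j^r>0$. The initial jobs may depend on $u_1^r$. Together with $u_1^r$, they are independent of the two i.i.d. sequences, which are independent of each other.

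If $Z^r(t)$ is the number of jobs present, the *service clock* is

$$S^r(t)=\int_0^t\frac{du}{Z^r(u)\vee1}.$$

Letting this clock run while the queue is empty has no effect on the jobs. For $t\ge U_i^r$, the residual service time and lead time of job $i$ are

$$v_i^r(t)=\big(v_i^r-S^r(t)+S^r(U_i^r)\big)^+,\qquad l_i^r(t)=l_i^r-(t-U_i^r).$$

The same formulas apply to initial jobs, with arrival time zero. A job leaves when its residual service time vanishes, whether or not it is late. The state descriptor $\mathcal Z^r(t)\in\mathbf M$ has a unit atom at the residual service time and lead time of each job present. Thus $Z^r=\langle1,\mathcal Z^r\rangle$, and the workload is $W^r=\langle\chi,\mathcal Z^r\rangle$.

2.2. *Scaling.* Let $n=n_r>0$ and $N=rn$. Define

$$\hat{\mathcal Z}^r(t)(B_1\times B_2)=\frac1r\mathcal Z^r(Nt)(B_1\times rB_2),\qquad \hat Z^r(t)=\frac{Z^r(Nt)}r,\qquad \hat W^r(t)=\frac{W^r(Nt)}n.$$

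Diffusion scaling is the case $n=r$. Let $\breve\vartheta^r$ be the law of $(v_1^r,l_1^r/r)$.

2.3. *Asymptotic assumptions.* Assume that, for a probability measure $\vartheta$ on $\mathbb H_+$ and some $\gamma\in\mathbb R$,

$$\breve\vartheta^r\to\vartheta\text{ weakly},\quad \vartheta(\{0\}\times\mathbb R)=0,\quad \alpha^r\to\alpha=\langle\chi,\vartheta\rangle^{-1}\in(0,\infty),\quad r(1-\rho^r)\to\gamma. \tag{2.1}$$

Assume that $r/n\to\theta\in[0,1]$, and that the following finite measures converge weakly on $[0,\infty)$:

$$\Lambda^r(dx):=\alpha^rN(x^2\wedge x)\,\mathbf P(v^r/n\in dx)\ \longrightarrow\ 2c\,\delta_0(dx)+(x^2\wedge x)\Pi(dx). \tag{2.2}$$

Here $c\ge0$ and $\Pi$ is a measure on $(0,\infty)$. This is the usual condition for convergence of the centered input to a mean zero Lévy process. Assume also that, for some $\beta\in(0,1]$ and all large $r$,

$$\frac rh\,\mathbf E[v^r(v^r\wedge h)]\ge\beta\,(n/h)^\beta,\qquad 1\le h\le n. \tag{2.3}$$

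Condition (2.3) follows from (2.1) when $n=r$, and it holds in all the cases of Section 3. It cannot simply be omitted, as the critical M/M/1 queue with $n=r^2$ shows, but its power form is not claimed to be optimal for triangular arrays.

For the arrivals, assume that for every $\varepsilon>0$,

$$u_1^r/r\Rightarrow0,\qquad a^r\to a<\infty,\qquad \mathbf E[(u_2^r)^2;u_2^r>\varepsilon r]\to0, \tag{2.4}$$

$$N\,\mathbf P(u_2^r>\varepsilon r)\to0. \tag{2.5}$$

DEFINITION 2.1 (*Invariant manifold* [6]). For $z\ge0$, define $\vartheta_e^z\in\mathbf M$ by

$$\langle f,\vartheta_e^z\rangle=\alpha z\int\!\!\int_0^xf(x-s,y-zs)\,ds\,\vartheta(dx,dy),$$

and let $\mathbf M_\vartheta=\{\vartheta_e^z:z\ge0\}$.

The measure $\vartheta_e^z$ has mass $z$. It is continuous in $z$ by dominated convergence.

The *finite variance case* is the case in which $n=r$ and $\mathbf E(v^r)^2\to\langle\chi^2,\vartheta\rangle<\infty$. Assume either that every queue starts empty, or that the finite variance case holds and

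$$(\hat{\mathcal Z}^r(0),\hat W^r(0))\Rightarrow(\Theta,\langle\chi,\Theta\rangle),\qquad\Theta\in\mathbf M_\vartheta\text{ a.s.} \tag{2.6}$$

For an empty start, put $\Theta=\mathbf 0$. The assumptions of this subsection are collectively called (A).

2.4. *Limit theorem.* Let $X^*$ be the Lévy process with mean $-\gamma t$, Lévy measure $\Pi$, and Gaussian variance $2c+\theta(\alpha a^2-\alpha^{-1})$ per unit time. Let $W^*$ be $X^*$ reflected at zero, started from an independent copy of $\langle\chi,\Theta\rangle$.

DEFINITION 2.2 (*Sharing equation*). Let $w\ge0$ be a càdlàg path with no negative jumps. A continuous function $z\ge0$ *solves the sharing equation for $w$* if there is a Borel measure $\mu_0$, carried by $\{z=0\}$, with the following property. With $\mu(dt)=dt/z(t)+\mu_0(dt)$ and $1/0=\infty$, the functions

$$R_\tau(t)=\big(\Delta w(\tau)-\mu((\tau,t])\big)^+,\qquad t\ge\tau,$$

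are continuous, and

$$w(t)=cz(t)+\sum_{0<\tau\le t}R_\tau(t),\qquad t\ge0. \tag{2.7}$$

THEOREM 2.3. *Assume* (A). *Almost surely, the sharing equation for $W^*$ has exactly one solution $Z^*$. As $r\to\infty$,*

$$(\hat W^r,\hat Z^r,\hat{\mathcal Z}^r)\Rightarrow\big(W^*,Z^*,\vartheta_e^{Z^*(\cdot)}\big).$$

*If $\Pi=0$ or $\theta=0$, one may take $\mu_0=0$, so that* (1.1) *holds.*

THEOREM 2.4. *Assume* (A) *without* (2.5). *Suppose that $\hat{\mathcal Z}^r\Rightarrow\vartheta_e^{Z(\cdot)}$ for a continuous process $Z$ that is not almost surely identically zero. Then* (2.5) *holds.*

**3. Special cases and applications.**

3.1. *Finite variance.* Let $b^2$ be the variance of $\chi$ under $\vartheta$.

COROLLARY 3.1. *In the finite variance case, assume* (2.1), (2.4) *and* (2.6). *Then $\hat{\mathcal Z}^r\Rightarrow\vartheta_e^{Z^*(\cdot)}$, where $Z^*$ is a reflected Brownian motion with initial law that of $\langle1,\Theta\rangle$, drift $-2\gamma\alpha/(1+\alpha^2b^2)$ and variance $4\alpha^3(a^2+b^2)/(1+\alpha^2b^2)^2$.*

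PROOF. The variables $(v^r)^2$ are uniformly integrable, so (2.2) holds with $\Pi=0$ and $c=(1+\alpha^2b^2)/(2\alpha)$. Condition (2.3) follows from (2.1), and (2.5) follows from (2.4). By (2.7), $Z^*=W^*/c$. □

This is Theorem 2.2 of [6] without its assumptions on moments of order $4+p$ for service times, $2+p$ for interarrival times and $1+p$ for the initial state. What remains are the conditions of the workload central limit theorem and an initial state on the invariant manifold.

3.2. *Infinite variance.* Suppose that $v^r$ has the law of a fixed variable $v$ with $\mathbf Ev^2=\infty$, in the domain of attraction of a stable law with index $\kappa\in(1,2]$. Choose $n$ so that $\alpha r\,\mathbf E[v(v\wedge n)]=n$.

COROLLARY 3.2. *Assume* (2.1), (2.4), (2.5) *and an empty start. Then the convergence in Theorem* 2.3 *holds, with the following limits.*

(i) *If $\kappa=2$, then $W^*$ is a reflected Brownian motion with drift $-\gamma$ and variance $1$, and $Z^*=2W^*$.*

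(ii) *If $\kappa<2$, then $X^*$ is a stable process with drift, $\Pi(dx)=(\kappa-1)(2-\kappa)x^{-1-\kappa}dx$, and $Z^*$ solves* (1.1) *with $c=0$.*

PROOF. The function $\mathbf E[v^2;v\le x]$ is regularly varying with index $2-\kappa$. By Karamata's theorem [1], it is asymptotic to $(\kappa-1)\mathbf E[v(v\wedge x)]$. Hence

$$\Lambda^r([0,x])\to(\kappa-1)x^{2-\kappa}\quad(0<x\le1),\qquad \Lambda^r((x,\infty))\to(2-\kappa)x^{1-\kappa}\quad(x\ge1).$$

This gives (2.2). Since $\mathbf Ev^2=\infty$, one has $\theta=0$. Potter's bound [1], applied to $\mathbf E[v(v\wedge h)]/h$, gives (2.3). □

For example, suppose that $\mathbf P(v>x)$ is asymptotic to a multiple of $x^{-\kappa}$, with $\kappa<2$, and that $u_2^r=u/\alpha^r$. Then $N$ has order $r^{\kappa/(\kappa-1)}$. For integer $r$, condition (2.5) says exactly that $\mathbf P(u>x)=o(x^{-\kappa/(\kappa-1)})$. By Theorem 2.4, this conjugate exponent cannot be improved.

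3.3. *Lead times and the snapshot principle.* The lead time profiles computed in Section 3 of [6] depend only on the map $z\mapsto\vartheta_e^z$. They therefore hold in all the cases above, with the appropriate $Z^*$. The snapshot principle, described informally there, holds in the following uniform form. Assume (A), let $T>0$ and $\lambda_r\to0$, and let $\sigma_i^r$ be the sojourn time of job $i$.

COROLLARY 3.3. *As $r\to\infty$,*

$$\max\Big\{\Big|\frac{\sigma_i^r}{rv_i^r}-\hat Z^r(U_i^r/N)\Big|:U_i^r\le NT,\ v_i^r\le\lambda_rn\Big\}\Rightarrow0.$$

*If $\Pi=0$, the restriction on $v_i^r$ may be dropped.*

The proof is in Section 6.

**4. Tightness.** From now on assume (A), fix $T>0$ and take $r$ large. The superscript $r$ is usually omitted.

Constants $C$ depend only on $T$ and on the sequence of models. The letter $K$ denotes nonnegative random variables that are tight as $r\to\infty$, uniformly in the parameters $M,H,h_0,\eta$ introduced below. Both $C$ and $K$ may change from line to line. Terms $o_P(r)$ may depend on these parameters.

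4.1. *Preliminary results.* Let $\mathcal P^r=\sum_i\delta_{(U_i/N,v_i/n)}$, regarded as a point process on $[0,\infty)\times(0,\infty]$. Let $\mathcal P^*$ be the point process of jump times and jump sizes of $W^*$.

PROPOSITION 4.1. *One has $(\hat W^r,\mathcal P^r)\Rightarrow(W^*,\mathcal P^*)$. If $c=0$, the jump times of $W^*$ are almost surely dense.*

PROOF. Put $D(t)=E(t)-\alpha^rt$. The process $\hat W^r$ is the reflection at zero of

$$\hat W^r(0)+\frac1n\sum_{i\le E(Nt)}(v_i-\mathbf Ev)+\frac{\mathbf Ev}{n}D(Nt)-r(1-\rho)t.$$

Apply the functional limit theorem for i.i.d. triangular arrays [9, Chapter VII] and the continuity of time change and reflection [15, Chapter 13]. By (2.2), the sum converges, jointly with its jumps, to a centered Lévy process with Lévy measure $\Pi$ and Gaussian variance $2c-\theta/\alpha$. By (2.4), the next term converges to an independent Brownian motion with variance $\theta\alpha a^2$. This proves the first assertion.

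Taking $h=\lambda n$ in (2.3) and using (2.2) gives

$$2c/\lambda+\int x(1\wedge x/\lambda)\,\Pi(dx)\ge\alpha\beta\lambda^{-\beta},\qquad 0<\lambda\le1.$$

If $c=0$, letting $\lambda\to0$ shows that $\Pi$ has infinite mass. □

Define

$$g(x)=\mathbf E(v-x)^+\quad(x\ge0),\qquad L(h)=\mathbf E\Big[\frac{v^2h}{v+2h}\Big].$$

Then $L$ is increasing, $L(h)/h$ is decreasing, and $L(h)\le\mathbf E[v(v\wedge h)]\le3L(h)$. By (2.1)–(2.3),

$$rL(n)\le Cn,\qquad L(h)\ge\frac{h\wedge1}C,\qquad\frac h{rL(h)}\le C\Big(\frac hn\Big)^\beta\quad(1\le h\le n). \tag{4.1}$$

Taking $h=1$ gives $n^\beta\le Cr$, and so $N\le Cr^{2/\beta}$. Fix $\delta=\beta/8$ and $k=\lceil1/\delta\rceil$. Then $N^\delta\le Cr^{1/4}$.

Let $B(x)=\#\{j:\tilde v_j>x\}-\alpha^rZ(0)g(x)$. For each $\lambda>0$,

$$\sup_{x\ge0}|B(x)|+\int_0^\infty|B(x)|\,dx+Z(0)\,\mathbf E[v^2;v>\lambda n]=o_P(r). \tag{4.2}$$

For an empty start, all three terms are read as zero. Under (2.6), take a Skorohod representation. After division by $r$, both terms of $B$ are monotone and converge pointwise to the continuous function $x\mapsto\Theta((x,\infty)\times\mathbb R)$. The convergence is therefore uniform. Their integrals also converge, so Scheffé's lemma gives convergence in $L^1$. The last term in (4.2) is controlled by uniform integrability.

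The next lemma is a form of the Hoffmann-Jørgensen iteration [8].

LEMMA 4.2. *Let $(Y_j)$ be a martingale with $Y_0=0$ whose total predictable variation $\langle Y\rangle$ is at most a constant $V$. For $x,y>0$,*

$$\mathbf P\Big(\sup_j|Y_j|>k(x+y),\ \sup_j|Y_j-Y_{j-1}|\le y\Big)\le\frac{\mathbf E\langle Y\rangle}{x^2}\Big(\frac V{x^2}\Big)^{k-1}.$$

PROOF. Consider the successive times at which $Y$ has moved by more than $x$ since the previous such time. On the event in question, the first $k$ of them are finite. Apply Kolmogorov's inequality to the first, and its conditional form to each of the others. □

4.2. *Estimates for the primitives.* Let $\omega_D(x)$ be the modulus of continuity of $D$ on $[0,NT]$.

LEMMA 4.3. *Uniformly in $x>0$,*

$$\omega_D(x)\le o_P(r)+Kx^{1/2-\delta}N^\delta.$$

*In particular, $\omega_D(r)=o_P(r)$.*

PROOF. Let $j^*=\lceil2\alpha NT\rceil$ and $Y_j=\sum_{2\le i\le j}(1-\alpha^ru_i)$. By (2.4) and (2.5), there is a deterministic $y=o(r)$ such that, with probability tending to one, $U_{j^*}>NT$ and $1+\alpha^ru_i\le y$ for all $i\le j^*$. On this event, $|D(t)-Y_{E(t)}|\le2y$ for $t\le NT$.

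For each power of two $d\le2j^*$, divide the indices up to $j^*$ into blocks of length $d$. Apply Lemma 4.2 to each block, with $V=Cd$ and $x=Ad^{1/2-\delta}N^\delta$. The resulting bounds sum to at most

$$\sum_dC(N/d)A^{-2k}(d/N)^{2\delta k}\le CA^{-2k}.$$

Any range of indices lies in two blocks of comparable length. Hence, for $0\le t'-t\le x$ and $e=E(t')-E(t)$,

$$|D(t')-D(t)|=|e-\alpha^r(t'-t)|\le Cy+Ke^{1/2-\delta}N^\delta.$$

If $e\le2\alpha^rx$, this is the required bound. Otherwise the left side lies between $e/2$ and $e$, which forces $e\le Cy+CK^2N^{2\delta}=o_P(r)$. □

Choose $\varepsilon_r\to0$ so that $\Omega_0=\{\omega_D(r)\le\varepsilon_rr\}$ has probability tending to one. This event depends only on the arrival times.

Let $\Gamma$ be the inverse of $S$, and put $Q(s)=Z(\Gamma(s))$ and $s_i=S(U_i)$. For $s<0$, put $\Gamma(s)=0$ and $Q(s)=Z(0)$. For $s\ge0$,

$$\Gamma(s)=\int_0^s(Q\vee1),\qquad Q(s)=\#\{j:\tilde v_j>s\}+\#\{i:s_i\le s<s_i+v_i\}. \tag{4.3}$$

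Fix $M\ge1$ and define

$$t^*=NT\wedge\inf\{t:Z(t)>Mr\},\qquad s^*=S(t^*),\qquad\mathcal I=\{i:U_i\le t^*\}.$$

For functions of the clock variable, the supremum norm $\|f\|$ and the modulus of continuity $\omega(f,h)$ are taken over $(-\infty,s^*]$. On that half-line, $\Gamma$ is Lipschitz with constant $Mr$. Thus, on $\Omega_0$, for every interval $J$,

$$\#\{i\in\mathcal I:s_i\in J\}\le CMr(|J|+\varepsilon_r),\qquad\#\mathcal I\le CN. \tag{4.4}$$

Let $\mathcal F_i$ be generated by the initial state, all the arrival times, and the data of jobs $1,\dots,i$. Both $s_i$ and $\{i\in\mathcal I\}$ are $\mathcal F_{i-1}$-measurable.

For $H\in(0,\infty]$, write $v^H=v1_{\{v\le H\}}$. For a bounded interval $J\subset[0,\infty)$, define the martingale

$$\Xi_j^H(J)=1_{\Omega_0}\sum_{i\le j,\ i\in\mathcal I}\Big(|J\cap[s_i,s_i+v_i^H]|-\mathbf E\big[\,|J\cap[s_i,s_i+v_i^H]|\,\big|\,\mathcal F_{i-1}\big]\Big).$$

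LEMMA 4.4. *Simultaneously for all $0<h\le n$,*

$$\sup_j\sup_{|J|\le h}|\Xi_j^H(J)|\le K\sqrt{MrhL(h)}\,(n/h)^\delta.$$

PROOF. First let $h$ be one of $n,n/2,n/4,\dots$, and let $J$ belong to the grid of mesh $h$. The martingale increments are bounded by $h$, and $h\le C\sqrt{rhL(h)}$ by (4.1).

A job of size $x$ can meet $J$ only if $s_i$ lies in an interval of length $x+h$. By (4.4),

$$\langle\Xi^H(J)\rangle\le CMr\,\mathbf E[(v\wedge h)^2(v+h+1)]\le CMrhL(h).$$

For the last step, use $(v\wedge h)^2(v\vee h)=hv(v\wedge h)$ when $h\ge1$, and $L(h)\ge h/C$ when $h<1$. Also, $\sum_J|J\cap[s,s+x]|^2\le x(x\wedge h)$, where the sum is over the grid. Therefore

$$\sum_J\mathbf E\langle\Xi^H(J)\rangle\le CNL(h).$$

Apply Lemma 4.2 with $y=h$ and $x=A\sqrt{MrhL(h)}(n/h)^\delta$. Summed over the grid, the bounds total at most $CA^{-2k}(h/n)^{2\delta k-1}\le CA^{-2k}h/n$. Summing over $h$ proves the assertion for all grid intervals.

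Up to a null set, a general interval is a disjoint union of grid intervals, with at most two of each length. The corresponding bounds sum geometrically, since $L$ is increasing and $\delta<1/2$. □

LEMMA 4.5. *For fixed $h_0\in(0,1]$,*

$$\omega(Q,h_0)\le C(Mr+Z(0))h_0+o_P(r).$$

PROOF. It suffices to bound the arrivals and departures in each interval $J$ of the grid of mesh $h_0$. Arrivals are bounded by (4.4). Since $g$ is $1$-Lipschitz, departures of initial jobs are bounded using (4.2).

The other departures number at most $\sum_{i\in\mathcal I}1_{\{s_i+v_i\in J\}}$. On $\Omega_0$, the compensator of this sum is at most $CMrh_0$ by (4.4), and the compensators for all $J$ total at most $CN$. Apply Lemma 4.2 with $x=rh_0$ and $y=1$. The probability that some sum exceeds its compensator by more than $k(rh_0+1)$ is at most

$$CN(rh_0)^{-2}\big(CM/(rh_0)\big)^{k-1}.$$

This tends to zero because $N\le Cr^{2/\beta}$. □

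4.3. *Dynamic equation.* Let $q(s)=(Q(s)\vee1-Z(0))1_{\{s\ge0\}}$, and let $F=g*q$. Let $I(s)$ be the Lebesgue measure of $\{Q=0\}\cap[0,s]$.

Integrate the second identity in (4.3) over $[0,s]$, where $s\le s^*$. The left side becomes $\Gamma(s)-I(s)$. The contribution of the arriving jobs has compensator

$$\int_0^\infty\mathbf P(v>x)E(\Gamma(s-x))\,dx.$$

Substitute $E(t)=\alpha^rt+D(t)$ and integrate the linear part by parts. On $\Omega_0$, the result is

$$\alpha^rF(s)=I(s)-(1-\rho)\Gamma(s)+\int_0^sB+\int_0^\infty\mathbf P(v>x)D(\Gamma(s-x))\,dx+\Xi^\infty_\infty([0,s]).$$

The first two terms on the right are Lipschitz with constant $CM$. The third is $o_P(r)$ by (4.2). The fourth has modulus at most $C\omega_D(Mrh)$. Lemmas 4.3 and 4.4 therefore give, uniformly for $1\le h\le n$,

$$\omega(F,h)\le CMh+o_P(r)+K\sqrt{MrhL(h)}\,(n/h)^\delta. \tag{4.5}$$

In particular, $\omega(F,1)=o_P(r)$.

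4.4. *A deconvolution inequality.* In this subsection, hats denote Laplace transforms. Let $p$ be the function on $[0,\infty)$ with

$$\hat p(\xi)=\Big(1-\frac{\xi^3}{(1+\xi)^3}\Big)^4.$$

It is a polynomial times $e^{-x}$, and $\int p=1$. For a kernel $f$, write $f_h(x)=h^{-1}f(x/h)$. Then $\|f-p_h*f\|\le C\omega(f,h)$ for every bounded $f$.

The next lemma is deterministic. Its constant is universal, so it does not depend on the law of $v$.

LEMMA 4.6. *Let $q$ be locally bounded, measurable and zero on $(-\infty,0)$, and let $F=g*q$. Let $h_j=2^jh_0$ and $m\ge1$. Put*

$$w_j=\frac1{L(h_j)}-\frac1{L(h_{j+1})}\quad(j<m),\qquad w_m=\frac1{L(h_m)}.$$

*Then*

$$\|q-p_{h_m}*q\|\le C\,\omega(q,h_0)+C\sum_{j=0}^mw_j\,\omega(F,h_j).$$

PROOF. All the kernels below are supported on $[0,\infty)$, so one may set $q=0$ after $s^*$.

For $\operatorname{Re}\xi>0$, one has $\hat g(\xi)=\mathbf E[v^2\phi(v\xi)]$, where

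$$\phi(\xi)=\int_0^1(1-s)e^{-\xi s}\,ds=\frac{e^{-\xi}-1+\xi}{\xi^2}.$$

On the closed right half-plane,

$$|\phi(\xi)-\tfrac12|\le C|\xi|,\qquad|\phi(\xi)|\le\frac C{|\xi|},\qquad|\xi\phi'(\xi)|\le C\Big(|\xi|\wedge\frac1{|\xi|}\Big). \tag{4.6}$$

Moreover, $\xi\phi(\xi)=1-\int_0^1e^{-\xi s}ds$ is nonzero there for $\xi\ne0$, and tends to $1$ at infinity. Hence $|\phi(\xi)|\ge1/(C(2+|\xi|))$.

The function $(1-s)^+e^{-s\operatorname{Re}\xi}$ is convex and decreasing on $[0,\infty)$. Its cosine and sine transforms are therefore nonnegative at positive frequencies. Thus, for fixed $\xi$, all the values $\phi(v\xi)$ lie in one closed quadrant. Since $L(h)=\mathbf E[v^2/(2+v/h)]$, it follows that

$$|\hat g(\xi/h)|\ge\frac{L(h)}{C(1+|\xi|)}. \tag{4.7}$$

Considering $x\le1$ and $x>1$ separately in (4.6) gives

$$\Big|\phi(x\xi)-\frac1{2+x}\Big|+|x\xi\phi'(x\xi)|\le C\Big(x\wedge\frac1x\Big)\Big(|\xi|+\frac1{|\xi|}\Big),\qquad x>0.$$

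Also, $(2+x/2)^{-1}-(2+x)^{-1}\ge(x\wedge x^{-1})/15$. Put $x=v/h$, multiply by $v^2$ and take expectations to obtain

$$|\hat g(\xi/h)-L(h)|+|\xi\,\partial_\xi[\hat g(\xi/h)]|\le C\big(L(2h)-L(h)\big)\Big(|\xi|+\frac1{|\xi|}\Big). \tag{4.8}$$

Fix $h=h_j$ with $j<m$, and set

$$\psi_1(\xi)=\frac1{\hat g(\xi/h)}-\frac1{L(h)},\qquad\psi_2(\xi)=\big(\hat p(\xi)-\hat p(2\xi)\big)\frac{1+\xi}\xi.$$

By (4.7), (4.8) and $L(2h)\le2L(h)$,

$$|\psi_1|+|\xi\psi_1'|\le Cw_j(1+|\xi|)^4/|\xi|.$$

The rational function $\psi_2$ has no poles in the closed right half-plane. It vanishes to order two at zero and to order four at infinity, so

$$|\psi_2|+|\xi\psi_2'|\le C|\xi|^2(1+|\xi|)^{-6}.$$

Consequently, $\psi=\psi_1\psi_2$ satisfies $|\psi|+|\psi'|\le Cw_j/(1+|\xi|)$. Both $\psi$ and $\psi'$ thus have norm at most $Cw_j$ in the Hardy space $H^2$ of the right half-plane. By the Paley–Wiener theorem, $\psi=\hat f$ for a function $f$ on $[0,\infty)$ with $\int(1+x^2)|f|^2\le Cw_j^2$. By Cauchy–Schwarz, $\int|f|\le Cw_j$.

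Let $e(x)=e^{-x}$ on $[0,\infty)$. Comparison of Laplace transforms gives

$$(p_h-p_{2h})*\big(q-F/L(h)\big)=f_h*(F-e_h*F).$$

The right side has norm at most $Cw_j\,\omega(F,h)$. Now define

$$G_j=p_{h_j}*q+\frac{F-p_{h_j}*F}{L(h_j)}.$$

With $h=h_j$,

$$G_j-G_{j+1}=(p_h-p_{2h})*\big(q-F/L(h)\big)+w_j(F-p_{2h}*F).$$

Hence $\|G_j-G_{j+1}\|\le Cw_j\,\omega(F,h_j)$. Sum over $j<m$. The two end terms satisfy

$$\|G_m-p_{h_m}*q\|\le Cw_m\,\omega(F,h_m),\qquad\|G_0-q\|\le C\omega(q,h_0)+C\frac{\omega(F,h_0)}{L(h_0)}.$$

Since $\sum_jw_j=1/L(h_0)$, the last fraction is at most $\sum_jw_j\,\omega(F,h_j)$. □

4.5. *Compact containment and oscillation bound.* Let $\Omega_M=\{\sup_{t\le NT}Z(t)\le Mr\}$. On this event, $t^*=NT$.

PROPOSITION 4.7. *The following statements hold.*

(i) $\lim_{M\to\infty}\liminf_r\mathbf P(\Omega_M)=1$.

(ii) *For all $M\ge1$ and $\varepsilon>0$, $\lim_{\lambda\to0}\limsup_r\mathbf P(\omega(Q,\lambda n)>\varepsilon r)=0$.*

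(iii) *The sequence $\{\hat Z^r\}$ is tight, and its limit points are continuous.*

PROOF. Fix $h_0,\eta\in(0,1]$ and choose $m$ so that $h=h_m\in(\eta n/2,\eta n]$. Insert (4.5) into Lemma 4.6.

The weights sum to $1/L(h_0)\le C/h_0$. Thus the scales $h_j<1$, and the $o_P(r)$ terms in (4.5), contribute $o_P(r)$ in total. For the remaining terms, use $w_j\le1/L(h_j)$ and (4.1). They contribute at most

$$r\sum_{j\le m}\Big(CM(h_j/n)^\beta+K\sqrt M\,(h_j/n)^{\beta/2-\delta}\Big).$$

Since $\hat Z^r(0)$ is tight, Lemma 4.5 now gives

$$r^{-1}\|q-p_h*q\|\le(CM+K)h_0+CM\eta^\beta+K\sqrt M\,\eta^{\beta/4}+o_P(1). \tag{4.9}$$

Because $\int_0^{s^*}(Q\vee1)\le NT$, one has $\|p_h*q\|\le Cr/\eta+CZ(0)$. Therefore

$$r^{-1}\|Q\|\le CM(h_0+\eta^\beta)+C/\eta+K\sqrt M+o_P(1).$$

Choose $h_0$ and $\eta$, independently of $M$, so that the first term is at most $M/2$. For large $M$, it follows that $\|Q\|<Mr$ with probability close to one. Since $t^*<NT$ implies $Q(s^*)\ge Mr$, this proves (i).

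The kernel $p$ has bounded variation, so

$$\omega(Q,\lambda n)\le2+2\|q-p_h*q\|+C(Mr+Z(0))\lambda/\eta.$$

Use (4.9), and let $r\to\infty$, then $\lambda\to0$, and then $h_0,\eta\to0$. This proves (ii).

Finally, suppose that $\Omega_M$ occurs and $\omega(Q,\lambda n)\le\varepsilon r$. Let $t<t'\le NT$ with $t'-t<\varepsilon\lambda N$. If $Z(t)\vee Z(t')>2\varepsilon r$, then $S(t')-S(t)\le\lambda n$. Otherwise $Q$ would exceed $\varepsilon r$ on a subinterval of $[S(t),S(t')]$ of length $\lambda n$, giving $t'-t\ge\varepsilon\lambda N$. In all cases, then, $|Z(t')-Z(t)|\le2\varepsilon r$. Together with (i) and (ii), this proves (iii). □

**5. The limit equation.** This section shows that every limit point of $(\hat W^r,\hat Z^r)$ solves the sharing equation, and that the solution is unique.

5.1. *Work held by small jobs.* For $\lambda\in(0,1]$, define

$$e^r_{\lambda,T}=\sup_{t\le T}\Big|\hat W^r(t)-c\hat Z^r(t)-\frac1n\sum_{U_i\le Nt,\ v_i>\lambda n}v_i(Nt)\Big|.$$

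LEMMA 5.1. *For every $\varepsilon>0$, $\lim_{\lambda\to0}\limsup_r\mathbf P(e^r_{\lambda,T}>\varepsilon)=0$.*

PROOF. Work on $\Omega_0\cap\Omega_M$. Let $H=\lambda n$ and $g_H(x)=\mathbf E(v^H-x)^+$. At clock time $s\le s^*$, the work held by arriving jobs of size at most $H$ equals

$$\Xi^H_{E(\Gamma(s))}([s,s+H])+\int_0^H\mathbf P(v^H>x)\big[E(\Gamma(s))-E(\Gamma(s-x))\big]\,dx.$$

The integral differs from $\alpha^r\int_0^sg_H(x)(Q(s-x)\vee1)\,dx$ by at most $C\omega_D(MrH)$. By Lemmas 4.3 and 4.4 and (4.1), this error and the martingale term total at most $o_P(r)+K\sqrt M\,\lambda^{1/2-\delta}n$.

By (4.2), the work held by initial jobs is $\alpha^rZ(0)\int_s^\infty g_H+o_P(r)$, uniformly in $s$. Recall that $Q=Z(0)$ on the negative half-line, and note that

$$\frac{\alpha^rr}n\int_0^Hg_H=\tfrac12\Lambda^r([0,\lambda]).$$

Adding the two contributions gives

$$e^r_{\lambda,T}\le M\big|\tfrac12\Lambda^r([0,\lambda])-c\big|+C\,\frac{\omega(Q,\lambda n)}r+K\sqrt M\,\lambda^{1/2-\delta}+o_P(1).$$

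The result follows from (2.2) and Proposition 4.7. □

5.2. *Uniqueness.* Let $w$ be as in Definition 2.2.

LEMMA 5.2. *If $c>0$, or if the jump times of $w$ are dense, then the sharing equation for $w$ has at most one solution. The functions $R_\tau$ are also determined by $w$.*

PROOF. Take two solutions, and mark the second with primes. For each jump time $\tau$, let $f_\tau=R_\tau-R_\tau'$, extended by zero before $\tau$. Include one further function, $f_*=c(z-z')$. These functions are continuous and, by (2.7), their sum is zero. Let

$$\Phi=\sum f_\tau^+=\sum f_\tau^-,$$

where both sums include $f_*$. Then $\Phi$ is lower semicontinuous and $\Phi(0)=0$. Moreover,

$$\Phi(t)\le cz(t)+\sum_{\tau<t}R_\tau(t)=w(t-). \tag{5.1}$$

Suppose that $w(t-)>0$ for every $t\in[t_0,t_1]$. The first step is to prove

$$\Phi(t_1)\le\Phi(t_0). \tag{5.2}$$

At each $t\in[t_0,t_1]$, (5.1) shows that either $z(t)>0$ or $R_\tau(t)>0$ for some $\tau<t$. So $\mu$ is finite and nonatomic near $t$, and the same holds for $\mu'$. Hence $G(t)=\mu((t_0,t])-\mu'((t_0,t])$ is continuous on $[t_0,t_1]$.

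Let $t<t'$ in this interval, and suppose that $G(t')=\max_{[t,t']}G$. There are three kinds of terms in $\Phi(t')$.

- If $\tau\in(t,t']$, then $\mu((\tau,t'])\ge\mu'((\tau,t'])$, so $f_\tau(t')\le0$.
- If $\tau\le t$, then $R_\tau(t')=(R_\tau(t)-\mu((t,t']))^+$, and likewise with primes. Hence $f_\tau(t')^+\le f_\tau(t)^+$.
- One has $f_*(t')\le0$, since $z(t')>z'(t')$ would make $G$ strictly decreasing just before $t'$.

Thus $\Phi(t')\le\Phi(t)$. By symmetry, the same holds if $G(t')=\min_{[t,t']}G$.

Set $y_0=t_0$. Let $y_{j+1}$ be a point where $G$ attains its maximum on $[y_j,t_1]$ if $j$ is even, and its minimum if $j$ is odd. Then $\Phi(y_j)$ is nonincreasing, and $y_j$ increases to a limit $y$. On $[y,t_1]$, the function $G$ lies between $G(y_{2j+2})$ and $G(y_{2j+1})$ for every $j$, so it is constant there. Therefore

$$\Phi(t_1)\le\Phi(y)\le\liminf_j\Phi(y_j)\le\Phi(t_0),$$

which proves (5.2).

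Now fix any $t_1$. If $w(t-)>0$ throughout $[0,t_1]$, then (5.2) gives $\Phi(t_1)=0$. Otherwise, let $\sigma$ be the last zero of the left continuous function $w(\cdot-)$ in $[0,t_1]$. If $\sigma=t_1$, then $\Phi(t_1)=0$ by (5.1). If $\sigma<t_1$, then for $t\in(\sigma,t_1]$,

$$\Phi(t_1)\le\Phi(t)\le w(t)-R_\sigma(t)+f_\sigma(t)^+,$$

where the last two terms are zero if $\sigma$ is not a jump time. As $t\downarrow\sigma$, the right side tends to $w(\sigma-)=0$.

Thus $\Phi\equiv0$, so $R_\tau=R_\tau'$ for all $\tau$ and $cz=cz'$. If $c=0$, observe that $\mu$ and $\mu'$ are finite and equal on an interval to the right of each jump time. Their absolutely continuous parts there have densities $1/z$ and $1/z'$. By continuity, $z=z'$ at every jump time, and hence everywhere. □

5.3. *Identification of limit points.*

PROPOSITION 5.3. *Almost surely, the sharing equation for $W^*$ has a unique solution $Z^*$, and $(\hat W^r,\hat Z^r)\Rightarrow(W^*,Z^*)$.*

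PROOF. Choose $\lambda_j\downarrow0$ that are not atoms of $\Pi$. By Propositions 4.1 and 4.7, every subsequence has a further subsequence along which

$$\big(\hat W^r,\mathcal P^r,\hat Z^r,(e^r_{\lambda_j,T}\wedge1)_{j,T\in\mathbb N}\big)$$

converges in distribution. Realize this convergence almost surely on the unit interval. Call the limit $(w,\mathcal P,z,(e_{j,T}))$. By Lemma 5.1, almost surely $\liminf_je_{j,T}=0$ for each $T$. Fix a typical outcome.

Each jump time $\tau$ of $w$ corresponds to atoms $(\tau^r,x^r)$ of $\mathcal P^r$ that converge to $(\tau,\Delta w(\tau))$. The scaled residual service time of this job, extended as a constant before its arrival, is

$$R^r_\tau(t)=\Big(x^r-\int_{\tau^r}^{t\vee\tau^r}\frac{du}{\hat Z^r(u)\vee r^{-1}}\Big)^+.$$

Let $\lambda_j<\Delta w(\tau)$. Suppose that no job larger than $\lambda_jn$ arrives in the scaled interval $(t,t']\subset[0,T]$. The residual service times of all such jobs are nonincreasing, so

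$$0\le R_\tau^r(t)-R_\tau^r(t')\le\hat W^r(t)-\hat W^r(t')+c\big(\hat Z^r(t')-\hat Z^r(t)\big)+2e^r_{\lambda_j,T}.$$

A sufficiently short interval contains at most one such arrival. Also, $w$ has no negative jumps and $z$ is continuous. Hence, whenever $e_{j,T}<1$, the oscillation of $R^r_\tau$ over short intervals is asymptotically at most $4e_{j,T}$. Since $\liminf_je_{j,T}=0$, the functions $R_\tau^r$ are asymptotically equicontinuous.

Pass to a further subsequence along which each $R_\tau^r$ converges locally uniformly to a continuous function $R_\tau$. When $e_{j,T}<1$,

$$\Big|w(t)-cz(t)-\sum_{\tau\le t,\ \Delta w(\tau)>\lambda_j}R_\tau(t)\Big|\le e_{j,T}.$$

This holds at continuity points $t<T$ of $w$, and hence at all $t<T$ by right continuity. Letting $j\to\infty$ gives (2.7).

It remains to construct $\mu$. Let $O_\tau=\{t>\tau:R_\tau(t)>0\}$ and $O=\bigcup_\tau O_\tau$. For $[t,t']\subset O_\tau$,

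$$R_\tau(t)-R_\tau(t')=\lim_r\int_t^{t'}\frac{du}{\hat Z^r(u)\vee r^{-1}}.$$

The measures $-dR_\tau$ on the open intervals $O_\tau$ therefore agree on overlaps, and they define a measure $\mu$ on $O$. It equals $dt/z$ on $O\cap\{z>0\}$. By Fatou's lemma, $O\cap\{z=0\}$ is Lebesgue null. Setting $\mu=dt/z$ off $O$ verifies Definition 2.2.

By Lusin's theorem, each limit law of $(\hat W^r,\hat Z^r)$ is thus carried by a $\sigma$-compact set of pairs that solve the sharing equation. Two such laws have the same first marginal, so they can be coupled with equal first coordinates. By Proposition 4.1 and Lemma 5.2, the second coordinates are then equal as well. □

5.4. *Service at zero queue length.*

PROPOSITION 5.4. *If $\Pi=0$ or $\theta=0$, one may take $\mu_0=0$ for $(W^*,Z^*)$.*

PROOF. The case $\Pi=0$ is immediate, so let $\theta=0$. It suffices to show that no measure $-dR_\tau$ charges $\{Z^*=0\}$. By Lemma 5.2, this is a property of the path of $W^*$. Replacing the arrivals by a Poisson process of rate $\alpha^r$ preserves (A), the constant $c$ and, since $\theta=0$, the law of $W^*$. Assume therefore that the arrivals are Poisson.

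Assign to each arrival a parent chosen uniformly from the jobs present, if there are any. On the service clock, each job then has children at rate $\alpha^r$, and its descendants form a binary homogeneous Crump–Mode–Jagers process [12, Section 3]. The following fact is from [10, Section 5]. Given the lifetime $v_i>y$ of the ancestor, the size of its family at age $y$ is geometric on $\{1,2,\dots\}$ with mean

$$\mathcal W(y)=\sum_{j\ge0}\rho^j\,\nu_e^{*j}([0,y]),$$

where $\nu_e$ has density $\mathbf P(v>x)/\mathbf Ev$.

For $y\le n$, Markov's inequality and (4.1) give

$$\nu_e^{*j}((y,\infty))\le\frac jy\int(x\wedge y)\,\nu_e(dx)\le\frac{CjL(n)}y\le\frac{Cjn}{ry}.$$

Since $|1-\rho|\le C/r$, it follows that $\mathcal W(yn)\ge r(y\wedge1)/C$ for all $y>0$. Thus, given $U_i$ and $v_i>yn$, the probability that $Q(s_i+yn)\le\varepsilon r$ is at most $C\varepsilon/(y\wedge1)$.

Fix $\lambda\in(0,1)$. Let $n\Sigma^r(\varepsilon)$ be the service given during $[0,NT]$, at times when $Z\le\varepsilon r$, to jobs with $\lambda<v_i/n<1/\lambda$. By (2.2), the expected number of these jobs is at most a constant $C_\lambda$. Hence

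$$\mathbf E\Sigma^r(\varepsilon)\le C_\lambda\int_0^{1/\lambda}\Big(1\wedge\frac{C\varepsilon}{y\wedge1}\Big)\,dy,$$

which tends to zero with $\varepsilon$, uniformly in $r$.

In the representation used for Proposition 5.3, Lemma 5.2 shows that $R_\tau^r\to R_\tau$ without passing to the further subsequence. If $\lambda<\Delta w(\tau)<1/\lambda$, the Portmanteau theorem bounds the mass of $-dR_\tau$ on $\{z<\varepsilon/2\}\cap(0,T)$ by $\liminf_r\Sigma^r(\varepsilon)$. Apply Fatou's lemma and let $\varepsilon\to0$. Since $\lambda$ and $T$ are arbitrary, the proof is complete. □

**6. Heavy traffic limit.** The remaining step is state space collapse.

THEOREM 6.1. *As $r\to\infty$, $\sup_{t\le T}\mathbf d\big[\hat{\mathcal Z}^r(t),\vartheta_e^{\hat Z^r(t)}\big]\Rightarrow0$.*

PROOF. Let $f$ be bounded and continuous, and let $A>0$. Then

$$\sup_{\substack{0\le t<t'\le NT\\ t'-t\le Ar}}\Big|\frac1r\sum_{t<U_i\le t'}f(v_i,l_i/r)-\alpha\frac{t'-t}r\langle f,\vartheta\rangle\Big|\Rightarrow0. \tag{6.1}$$

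Indeed, on $\Omega_0$ the sum runs over one of at most $CN^2$ ranges of indices, each of length $O(r)$. Since $N$ grows at most polynomially in $r$, (6.1) follows from Hoeffding's inequality, (2.1) and Lemma 4.3.

By Proposition 4.7, the oscillation of $Z(\cdot)/r$ over subintervals of $[0,NT]$ of length $Ar$ tends to zero in probability. By (2.6), so does $\mathbf d[\hat{\mathcal Z}^r(0),\vartheta_e^{\hat Z^r(0)}]$. Any subsequence has a further subsequence along which these two limits and (6.1) hold almost surely, for all integers $A$ and all $f$ in a countable convergence determining family. Fix such an outcome.

By Proposition 4.7(i) and compactness, it suffices to prove the following. If $t_r\le NT$, $Z(t_r)/r\to z<\infty$ and $t_r/r\to t_\infty\in[0,\infty]$ along a subsequence, then $\hat{\mathcal Z}^r(t_r/N)\to\vartheta_e^z$. This is clear when $z=0$, so let $z>0$.

For each $A$, uniformly in $y\le A\wedge(t_r/r)$,

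$$S(t_r)-S(t_r-ry)-y/z\to0.$$

Let $f\ge0$ be continuous with compact support in $(0,\infty)\times\mathbb R$, and extend it by zero to $\mathbb R^2$. By (6.1), the jobs that arrived during the last $Ar$ time units contribute to $\langle f,\hat{\mathcal Z}^r(t_r/N)\rangle$ an amount converging to

$$\alpha\int_0^{A\wedge t_\infty}\big\langle f(\cdot-(y/z,y)),\vartheta\big\rangle\,dy.$$

If $t_\infty<\infty$, then also $\hat{\mathcal Z}^r(0)\to\vartheta_e^z$. By Definition 2.1, the contribution of the initial jobs then converges to the same integral taken over $(t_\infty,\infty)$. Letting $A\to\infty$ gives, in both cases,

$$\liminf_r\langle f,\hat{\mathcal Z}^r(t_r/N)\rangle\ge\langle f,\vartheta_e^z\rangle.$$

The measure $\vartheta_e^z$ does not charge $\{0\}\times\mathbb R$, so the corresponding inequality holds for every open set. The total masses converge to $z=\langle1,\vartheta_e^z\rangle$. Weak convergence follows from the Portmanteau theorem. □

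PROOF OF THEOREM 2.3. Combine Propositions 5.3 and 5.4 with Theorem 6.1 and the continuity of $z\mapsto\vartheta_e^z$. □

PROOF OF COROLLARY 3.3. Apply Proposition 4.7 with horizon $T+1$. On $\Omega_M$, each job under consideration leaves within time $M\lambda_rN$, and hence before $N(T+1)$. Since $\sigma_i=\int_{s_i}^{s_i+v_i}Q$, the maximum is at most $\omega(Q,\lambda_rn)/r$, which tends to zero in probability. If $\Pi=0$, then $\max_{U_i\le NT}v_i/n\Rightarrow0$, so $\lambda_r$ can be chosen to include all jobs with probability tending to one. □

PROOF OF THEOREM 2.4. Choose $t_1<t_2$ and $0<z_1<z_2$ such that, with positive probability, the limit $Z$ stays in $(z_1,z_2)$ throughout $[t_1,t_2]$. Call job $i$ *eligible* if $U_i\le Nt_2$ and $Z^r(U_i-)/r\in(z_1,z_2)$. Let $Y^r$ be the number of eligible jobs. By (2.4) and the law of large numbers, there is $\eta>0$ such that $\mathbf P(Y^r\ge\eta N)\ge\eta$ for large $r$.

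Fix $\varepsilon>0$, and let $\mathcal G^r$ be the event that $u_{i+1}>\varepsilon r$ for some eligible $i$. By the assumed convergence, the following holds with probability tending to one. At every eligible arrival, the queue length is at most $2z_2r$, and at least $\eta'r$ jobs have residual service time below $\varepsilon/(2z_2)$. Here $\eta'>0$ does not depend on $r$.

If no arrival occurs in the next $\varepsilon r$ time units, all of these jobs leave. Then $\hat Z^r$ falls by $\eta'$ in scaled time $\varepsilon/n$. Since the limit is continuous, $\mathbf P(\mathcal G^r)\to0$.

The variable $u_{i+1}$ is independent of $u_1,\dots,u_i$ and of the eligibility of jobs $1,\dots,i$. Decomposing $\mathcal G^r$ according to the first eligible job that is followed by a long gap gives

$$\mathbf P(\mathcal G^r)\ge\mathbf P(u_2>\varepsilon r)\,\mathbf E\big[Y^r;(\mathcal G^r)^c\big]\ge\mathbf P(u_2>\varepsilon r)\,\eta N\big(\eta-\mathbf P(\mathcal G^r)\big).$$

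This proves (2.5). □
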